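\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sur}{\twoheadrightarrow}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Um}{\operatorname{Um}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\title[On a question of Nori]{On a question of Nori:\\ the exact obstruction over singular rings}
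\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Efficient generation of ideals, projective modules, $NK_0$, Du Bois singularities}
\subjclass[2020]{13C10, 19A15, 19D35}

\begin{document}

\begin{abstract}
Let $R$ be a Noetherian ring of dimension $d$, let $n\le d\le 2n-3$, and let $P$ be a projective $R[T]$-module of rank $n$. Nori's question asks whether a surjection $P\sur I/I^2T$, with $I$ of height $n$, lifts to a surjection onto $I$. We prove that if $R$ has infinite residue fields and $d!$ is invertible, then a lift exists if and only if one explicit class in $NK_0(R)$ vanishes. For $\Q$-algebras we determine exactly which rings give an affirmative answer. In particular, no smoothness hypothesis is needed for affine algebras over a number field or over $\overline{\Q}$, and for $n=d$ Du Bois singularities over $\C$ are harmless. An example shows that the criterion fails in characteristic two.
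\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative Noetherian ring of dimension at most $d$. In the appendix to \cite{Ma}, Nori asked when a homotopy of the zero scheme of a section of a vector bundle comes from a homotopy of the section. We consider the following algebraic form of his question.

\begin{question}\label{Q}
Let $2n\ge d+3$. Let $I\subset R[T]$ be an ideal of height $n$, let $P$ be a projective $R[T]$-module of rank $n$, and let $\varphi:P\sur I/I^2T$ be a surjection. Does $\varphi$ lift to a surjection $P\sur I$?
\end{question}

Mandal \cite{Ma} showed that it does if $P$ is extended from $R$ and $I$ contains a monic polynomial. For $R$ smooth over an infinite perfect field, affirmative answers were given by Mandal--Varma \cite{MV} in the local case, by Bhatwadekar--Sridharan \cite{BS1} for $n=d$, and by Bhatwadekar--Keshari \cite{BK} in general. Lifting can fail for smooth $R$ when $n=d=2$ \cite[Example 3.15]{BS1}. By an example of Bhatwadekar, Mohan Kumar and Srinivas \cite[Example 6.4]{BS1}, it can also fail over a normal complex threefold with $n=3$.

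Banerjee and Das \cite[Question 4.2]{BD} asked for the precise obstruction in the singular case. For affine domains over an infinite perfect field, they obtained a lift when $I\cap R$ lies only in smooth maximal ideals \cite[Theorems 4.3 and 4.5]{BD} (for non-extended $P$, see Example \ref{nonext}). Recently Jebasingh \cite{Je} obtained a lift, for $P$ free, when the normalization of $R$ is smooth and the conductor has height at least $d-n+2$. Both conditions are only sufficient, and neither applies to a general ideal over a singular normal ring.

We give a necessary and sufficient condition. Put $\lambda_{-1}(P)=\sum(-1)^i[\wedge^iP]$. Lift $\varphi$ to a linear map $P\to I$, and let $\chi(I)\in K_0(R[T])$ be the class of the part of its Koszul complex supported on $V(I)$. This class depends only on $I$, and it is $[R[T]/I]$ if $R$ is Cohen--Macaulay. The difference
\[
o(\varphi)=\lambda_{-1}(P)-\chi(I)
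\]
lies in $NK_0(R)$, the kernel of the map $K_0(R[T])\to K_0(R)$ given by $T=0$.

\begin{theorem}\label{A}
Let $n\le d\le 2n-3$. Let $R$ be a Noetherian ring of dimension at most $d$, with infinite residue fields, in which $d!$ is invertible. Let $I$ be an ideal of height $n$ in $R[T]$, or the unit ideal. Let $P$ be a projective $R[T]$-module of rank $n$ and $\varphi:P\sur I/I^2T$ a surjection. The following are equivalent:
\begin{enumerate}
\item $\varphi$ lifts to a surjection $P\sur I$;
\item $I$ is a quotient of $P$;
\item $o(\varphi)=0$.
\end{enumerate}
\end{theorem}

Nothing is assumed about the singularities of $R$, and $P$ need not be extended. Ranks $n\ge3$ exceeding $\dim R$ are covered by taking $d=n$.

In characteristic zero we also identify the group of obstructions. Write $NK_0^{(n)}(R)$ for the subspace of $NK_0(R)$ on which each Adams operation $\psi^j$ acts by $j^n$, and $\Omega^p$ for differential forms over $\Q$.

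\begin{theorem}\label{B}
In Theorem \ref{A}, suppose that $R$ contains $\Q$. Then $\varphi$ lifts if and only if the component of $o(\varphi)$ in $NK_0^{(n)}(R)$ is zero. Every nonzero element of $NK_0^{(n)}(R)$ is $o(\varphi)$ for some $\varphi$ with $P$ free and $I$ of height $n$. Consequently, Question \ref{Q} always has an affirmative answer for $R$ and $n$ if and only if $H^{n-1}_{\cdh}(R,\Omega^{n-1})=0$.
\end{theorem}

The last assertion uses the computation of $NK_0$ by Corti\~nas, Haesemeyer, Walker and Weibel \cite{CHWW}. For affine algebras it leads to the following.

\begin{theorem}\label{C}
Let $n\le d\le 2n-3$.
\begin{enumerate}
\item Let $k$ be a field of characteristic zero. Question \ref{Q} has an affirmative answer for all affine $k$-algebras of dimension at most $d$ if and only if $\operatorname{trdeg}_{\Q}k\le 2n-d-3$. In particular, it does for all affine algebras over an algebraic extension of $\Q$.
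\item Let $R$ be an affine $\C$-algebra of dimension $d$, and let $n=d$. Question \ref{Q} has an affirmative answer for $R$ if and only if $H^{d-1}_{\cdh}(R,\mathcal O)=0$. This holds if $R$ has Du Bois singularities.
\end{enumerate}
\end{theorem}

Some hypothesis on the characteristic is needed: by Theorem \ref{char2}, Theorem \ref{A} fails in characteristic $2$ for every $n=d\ge 3$. We do not know whether it holds in odd characteristic $p\le d$. In characteristics $p\le d$ it does not subsume the results of \cite{BK,BD,Je}.

After the preliminaries, we show in Section 3 that an unwanted component of a zero scheme can be perturbed until one of its equations is a power. The idea of lowering degrees and then extracting roots comes from the work of Roitman \cite{Ro} and Rao \cite{Ra} on unimodular rows. In Section 4 we remove such a component by regluing with Suslin's matrices, as in Boraty\'nski \cite{Bo} and Murthy \cite{Mu}. Theorem \ref{A} then follows by induction over a stratification on which $P$ is free. Sections 5 and 6 contain the proofs of Theorems \ref{B} and \ref{C}, and Section 7 contains the examples.

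\section{Preliminaries}

Rings are commutative and Noetherian, and projective modules are finitely generated. Until the end of Section 6 we fix $n\le d\le 2n-3$, so that $n\ge 3$. The letter $R$ denotes a ring satisfying the hypotheses of Theorem \ref{A}, and $A=R[T]$. These hypotheses pass to finite $R$-algebras.

For $x\in\Um_m(B)$, let $\tau(x)\in K_1(B)/\{\pm1\}$ be the Whitehead torsion of the acyclic Koszul complex of $x$.

\begin{theorem}[Suslin]\label{suslin}
Let $B$ be a ring and $m\ge 3$.
\begin{enumerate}
\item If $m\ge\dim B+2$, then $E_m(B[T])$ is transitive on $\Um_m(B[T])$.
\item If $h\in B$, $\eta\in E_m(B_h[U])$ and $\eta(0)=1$, then for large $M$ the matrix $\eta(h^MU)$ is the image of some $\eta'\in E_m(B[U])$ with $\eta'(0)=1$.
\item If $x\in \Um_m(B)$, then $(x_1^{(m-1)!},x_2,\dots,x_m)$ is the first row of an invertible matrix whose class in $K_1(B)/\{\pm1\}$ is a multiple of $\tau(x)$.
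\end{enumerate}
\end{theorem}

For (1) and (2) see \cite[\S\S2--3]{S1}. For (3), apply the factorial theorem of \cite{S2} over $\Z[X,Y]/(\sum X_iY_i-1)$, whose $K_1$ is $\{\pm1\}\oplus\Z\tau(X)$ (see \cite[\S2]{S3}), and specialize.

\begin{lemma}[Eisenbud--Evans; {\cite[Corollary 2.13]{BS2}}]\label{EE}
Let $Q$ be a projective $B$-module of rank $r$, $f\in Q^*$ and $e\in B$. There is $g\in Q^*$ such that $(f+eg)(Q)B_e$ has height at least $r$.
\end{lemma}

\begin{lemma}\label{transport}
Let $Q$ be a projective $B$-module with $Q_s$ free of rank $r$. Choose $\iota:B^r\to Q$ and $\pi:Q\to B^r$ with $\iota\pi=s^c$ and $\pi\iota=s^c$.
\begin{enumerate}
\item If $\sigma=1+s^cX\in\GL_r(B)$, then $\sigma^Q=1+\iota X\pi$ is an automorphism of $Q$. It satisfies $\sigma^Q\iota=\iota\sigma$, and $[\sigma^Q]=[\sigma]$ in $K_1(B)$.
\item If $\sigma=1+s^cX$ is invertible of any size, then $[Q]\cdot[\sigma]=r[\sigma]$.
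\end{enumerate}
\end{lemma}

\begin{proof}
By Vaserstein's lemma, $1+\xi\eta$ is invertible if and only if $1+\eta\xi$ is, and the two then have the same class in $K_1$. Take $(\xi,\eta)=(\iota X,\pi)$ for (1) and $(\iota\otimes X,\pi\otimes1)$ for (2).
\end{proof}

\subsection*{Koszul classes}
Let $Z\subset\Spec B$ be closed. Suppose that on a neighbourhood of $Z$ we are given a vector bundle $Q$ of rank $r$ and a linear form $f$ on $Q$ with zero set $Z$. By excision \cite[2.6.3]{TT}, the Koszul complex of $f$ defines a perfect complex over $B$ supported on $Z$. We denote its class by $\kappa(f,Z)\in K_0(B)$. It depends only on the isomorphism class of $(Q,f)$ near $Z$, is additive over disjoint unions, and commutes with base change. Also
\begin{equation}\label{mult}
\kappa((x_1^q,x_2,\dots,x_r),Z)=q\,\kappa(x,Z).
\end{equation}
If $(Q,f)$ is defined over all of $B$ and $Z$ is open and closed in the zero set $V(f)$, then
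\begin{gather}
\kappa(f,V(f))=\lambda_{-1}(Q)=(-1)^r\gamma^r([Q]-r),\label{total}\\
\psi^j\kappa(f,Z)=\theta^j(Q)\,\kappa(f,Z).\label{ARR}
\end{gather}
Here $\theta^j(Q)$ is Bott's class, an integral polynomial in the $[\wedge^iQ]$ of rank $j^r$. For a regular embedding, \eqref{ARR} is the Adams--Riemann--Roch theorem \cite[V, \S6]{FL}. In general, write $Z=V(f,e)$ with $e(1-e)=f(p)$, $p\in Q$. Over the $B$-algebra carrying the universal triple $(f,p,e)$ with this relation, $V(f,e)$ is regularly embedded with conormal bundle $Q$. So \eqref{ARR} follows by base change.

We say that $y\in K_0(B)$ has \emph{weight $r$} if $\psi^jy=j^ry$ for all $j\ge1$.

\subsection*{Relative groups}
For an ideal $\fa\subset R$ put $D_\fa=R\times_{R/\fa}R$, a finite $R$-algebra. Its spectrum is two copies of $\Spec R$ glued along $V(\fa)$. Let
\[
G(\fa)=\ker\bigl(NK_0(D_\fa)\to NK_0(R)\bigr)\subset K_0(D_\fa[T]),
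\]
the map being the second projection. Thus $G(R)=NK_0(R)$. By Weibel \cite{We}, $NK_0$ of a $\Z[1/d!]$-algebra is a $\Z[1/d!]$-module, so $G(\fa)$ is one too. If $Z\subset\Spec A$ misses $V(\fa T)$, we may place $Z$ in the first copy, and its Koszul class is an element $\kappa_\fa(f,Z)\in G(\fa)$.

For a projective $A$-module $Q$ and an automorphism $\sigma$ of $Q/\fa Q$, let
\[
Q_\sigma=\{(p,p')\in Q\times Q:\sigma\bar p=\bar p'\},
\]
a projective $D_\fa[T]$-module. The boundary map $\partial:K_1(A/\fa A)\to K_0(D_\fa[T])$ of Milnor's Mayer--Vietoris sequence is given by $\partial\sigma=[Q_\sigma]-[Q_1]$, and it is $K_0(D_\fa[T])$-linear. If $x\in A^m$ is unimodular modulo $\fa$, then $\partial\tau(\bar x)$ is, up to sign, the Koszul class of $x$ along $V(x)$ placed in the first copy. By \eqref{ARR}, it has weight $m$.

For $\fa\subset\fb$, let $H(\fa,\fb)$ be the kernel of $G(\fa)\to G(\fb)$. It is again a $\Z[1/d!]$-module.

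\begin{lemma}\label{H}
Let $H=H(\fa,\fb)$.
\begin{enumerate}
\item $H$ consists of the classes $\partial\sigma$ with $\sigma\in\GL(A/\fa A)$ and $\sigma\equiv1\pmod{\fb T}$. If $\sigma\in\GL_{m-1}(A/\fa A)$, then $\gamma^m(\partial\sigma)=0$.
\item For $1\le m\le d$, the operation $\gamma^m$ is additive on $H$, where
\begin{equation}\label{gamma}
\gamma^m=\sum_{j=1}^m(-1)^{j-1}\binom{m-1}{j-1}\frac{\psi^j}{j}.
\end{equation}
It kills elements of weight $r$ for $1\le r<m$, and multiplies elements of weight $m$ by $(-1)^{m-1}(m-1)!$.
\item Suppose that $\sqrt\fa=\sqrt\fb$, or that $\dim R/\fa\le n-2$. Let $f$ be a linear form on a projective $A$-module $P$ of rank $n$. If $y=\kappa_\fa(f,Z)$ lies in $H$, then $y=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The stated classes clearly lie in $H$. Conversely, $y\in H$ is killed by both projections, so $y=\partial\sigma$. By the Mayer--Vietoris sequence for $\fb$, the class of $\sigma$ modulo $\fb$ comes from $K_1(A)$. After multiplying by a matrix from $\GL(A)$ we may assume $\sigma\equiv1\pmod\fb$. Since $y$ vanishes at $T=0$, we may then replace $\sigma$ by $\sigma\sigma(0)^{-1}$. Finally, $\gamma^m([F]-(m-1))=[\wedge^mF]=0$ if $F$ has rank $m-1$.

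(2) $H$ is an intersection of kernels of $\lambda$-ring maps, so it is stable under the $\lambda^j$. It maps to zero in $K_0(A/\fa A)$, so the linearity of $\partial$ gives $H^2=0$. Newton's formula then reads $\psi^j=(-1)^{j-1}j\lambda^j$ on $H$. As $\gamma^m=\sum_j\binom{m-1}{j-1}\lambda^j$, we obtain \eqref{gamma}. In weight $r$ the sum is $(-1)^{m-1}$ times the $(m-1)$-st finite difference of the polynomial $j^{r-1}$.

(3) Write $y=\partial\sigma$ as in (1). The class of $\sigma$ comes from $\GL_{n-1}$. In the first case this is because $\sigma\equiv1$ modulo nilpotents, and in the second it follows from Theorem \ref{suslin}(1). Hence $\gamma^ny=0$. By \eqref{ARR} and \eqref{gamma}, $\gamma^ny=\rho y$, where $\rho\in K_0(A)[1/d!]$ has rank $\pm(n-1)!$. Elements of rank zero are nilpotent, so $\rho$ is a unit.
\end{proof}

\section{General position and extraction of roots}

The first lemma moves a zero scheme until its projection to the base is an immersion.

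\begin{lemma}\label{GP}
Let $s\in R$, $S=R_s$ and $r\ge n$. Let $(f_1,\dots,f_r,w)\in\Um_{r+1}(S[T])$ with $(f_1(0),\dots,f_r(0))\in\Um_r(S)$. There are $\lambda_i,\mu_i\in R$ such that the ideal $L$ generated by the elements
\[
f_i'=f_i+w(\lambda_iT^2+\mu_iT)
\]
has the following properties: $\dim S[T]/L\le r-2$, and there is $h\in S$, a unit modulo $L$, for which $S_h\to S[T]/L$ is surjective.
\end{lemma}

\begin{proof}
Put $u=T^{-1}$, $B=S[T]_{wT}$ and $F_i=f_i/(wT^2)\in B$. Let $C\subset B$ be the $S$-algebra generated by $u$ and the $F_i$. Unimodularity shows that $w$ is a unit in $C_u$, so $C_u=B$. Since $C$ is finitely generated over $S[u]$ and lies in a localization of $S[u]$, we have $\dim C\le d+1$. Put $F_i'=F_i+\lambda_i+\mu_iu=f_i'/(wT^2)$. We consider three systems of equations.

(a) On $X_1=\Spec B$, of dimension at most $d+1$, take the $r$ equations $F_i'=0$.

(b) Let $X_2\subset\mathbb A^2_S$ be the open set of monic quadratic polynomials in $u$ modulo which $u$ and $w$ are units. Modulo the universal such polynomial, write $F_i\equiv a_i+b_iu$. The conditions $F_i'\equiv0$ are the $2r$ equations $a_i+\lambda_i=b_i+\mu_i=0$.

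(c) Let $X_3=\Spec((C/uC)\otimes_SB)$. The vanishing of the $F'_i$ in both factors is given by $2r$ equations of the same shape, with $a_i=F_i\otimes1$ and $b_i=(1\otimes F_i-F_i\otimes1)(1\otimes T)$.

Choose $\mu_1,\lambda_1,\mu_2,\lambda_2,\dots$ in this order, so that in each system no new equation vanishes on an irreducible component of the locus of the earlier ones. At each step we must avoid finitely many cosets of prime ideals of $R$. This is possible because those ideals have infinite index. The locus in $X_1$ then has dimension at most $d+1-r\le r-2$. The loci in $X_2$ and $X_3$ are empty, since these schemes have dimension at most $d+2<2r$.

Let $E=C/(F_1',\dots,F_r')$. As $wT$ is a unit modulo $L$, we have $E_u=S[T]/L$, which gives the dimension bound. The $S$-algebra $E$ is generated by $u$. It is finite, because $L$ contains a polynomial $p(T)$ with $p(0)=1$, and for large $j$ the monic polynomial $u^jp(u^{-1})$ vanishes in $E$.

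A geometric fibre of $E$ over $S$ is thus cut out by a monic polynomial $\rho(u)$. By (b), $\rho$ has no quadratic factor prime to $u$. By (c), it does not have both a zero and a nonzero root. So either $\deg\rho\le1$ or $\rho$ is a power of $u$. Let $\bar S$ be the image of $S$ in $E$, and $\mathfrak f=\operatorname{Ann}_S(E/\bar S)$. Over $V(\mathfrak f)$ we have $\deg\rho\ge2$, so $u$ is nilpotent in $E/\mathfrak fE$. Hence $u^cE\subset\mathfrak fE\subset\bar S$ for some $c\ge1$. If $h\in S$ maps to $u^c$, then $E_u=\bar S_h$.
\end{proof}

\begin{lemma}\label{roots}
Let $r\ge n$ and $h\in R$. Let $L\subset A$ be an ideal such that $L+hTA=A$, $\dim A/L\le r-2$, and $R_h\to A/L$ is surjective, with kernel $\fj$. Let $u\in R_h$ represent $T^{-1}$ modulo $L$, and put $\ell=1-uT$. Suppose that $LA_h$ is generated by a row $f=(f_1,\dots,f_r)$.
\begin{enumerate}
\item There are $\epsilon\in E_r(A_h)$ and $e\in1+\fj A_h$ such that $g=f\epsilon$ satisfies
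\[
g\equiv(\ell,0,\dots,0)\pmod\fj,\qquad e\fj\subset(g_2,\dots,g_r).
\]
For every $\delta\in A_h$, the row $f^\delta=(g_1+e\delta,g_2,\dots,g_r)\epsilon^{-1}$ generates $(\fj,\ell+\delta)$.
\item Let $q\ge1$ be invertible in $R$. For every $M$ there are $\delta\in h^MTA$ and $w\in A_h$ with $\ell+\delta\equiv w^q\pmod\fj$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $u$ is a unit modulo $\fj$, we have $LA_h=(\fj,\ell)$. Modulo $\fj$, the element $\ell$ is a nonzerodivisor, so $f$ is $\ell$ times a unimodular row over $(R_h/\fj)[T]$. By Theorem \ref{suslin}(1), we may assume that $f\equiv(\ell,0,\dots,0)\pmod\fj$.

If $\sum a_if_i\in\fj A_h$, then $a_1\in\fj A_h$. Therefore $f_2,\dots,f_r$ generate the module $(\fj/\fj^2)[T]/(\ell)\cong\fj/\fj^2$. For $i\ge2$, divide by $\ell$ to write $f_i\equiv c_i+p_i\ell\pmod{\fj^2}$, with $c_i\in\fj$ and $p_i\in\fj A_h$. The $c_i$ generate $\fj/\fj^2$. Put $g_1=f_1$ and $g_i=f_i-p_if_1$ for $i\ge2$. Then $\fj A_h=(g_2,\dots,g_r)+\fj^2A_h$, and Nakayama's lemma gives $e$.

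Now $A_h/(g_2,\dots,g_r)=(R_h/\fj)[T]\times A'$, with $e=(1,0)$. In $A'$ the element $g_1$ generates $LA'=A'$. The assertion about $f^\delta$ follows.

(2) Let $\bar R$ be the image of $R$ in $A/L$. Since $L$ contains an element of $1+hTA$, the image of $u$ satisfies a monic equation whose lower coefficients lie in $h\bar R$. So $\bar R[u]$ is a finite $\bar R$-submodule of $\bar R_h$, and a power of $u$ lies in $h\bar R[u]$. It follows that $u^i\in h^M\bar R$ for all large $i$. Let $b(X)\in\Z[1/q][X]$ be a sufficiently long truncation of the binomial series $(1-X)^{1/q}$, and take $w=b(uT)$.
\end{proof}

We apply the two lemmas first to unimodular rows. For earlier results of this kind see \cite{Ro,Ra}. We also need to control the class of the completion.

\begin{proposition}\label{rows}
Let $m>n$ and $v\in\Um_m(A)$ with $v(0)=e_1$. Then $v$ is the first row of a matrix in $\GL_m(A)$ whose class in $K_1(A)/\{\pm1\}$ is a multiple of $\tau(x)$ for some $x\in\Um_m(A)$. In particular, a stably free $A$-module $F$ of rank at least $n$ is free if $F/TF$ is free.
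\end{proposition}

\begin{proof}
Put $r=m-1$ and $q=r!$. By Theorem \ref{suslin}(1) we may assume $r\le d$, so $q$ is invertible. Write $v=(f,v_0)$ with $f\in A^r$. By Theorem \ref{suslin}(3), it suffices to make $v_0$ a $q$-th power modulo $(f)$ by elementary transformations.

By Lemma \ref{GP}, with $s=1$ and $w=v_0$, we may assume that $L=(f)$ satisfies the hypotheses of Lemma \ref{roots}. We use the notation of that lemma. Over $A_h$ write $v_0=t+\sum b_if_i$, where $t\in R_h$ is a unit modulo $\fj$. For a variable $U$, put
\[
v(U)=\bigl(f^U,\ t+\textstyle\sum b_if^U_i\bigr).
\]
This row is elementarily equivalent to $(g_1+eU,g_2,\dots,g_r,t)$. Since $e\fj\subset(g_2,\dots,g_r)$, we have $e\in(g_2,\dots,g_r,t)$. Hence $v(U)=v\eta(U)$ with $\eta\in E_m(A_h[U])$, and we may take $\eta(0)=1$. Let $M$ and $\eta'$ be as in Theorem \ref{suslin}(2).

By Lemma \ref{roots}(2), for large $M'$ there are $\delta'\in hTA$ and $w\in A_h$ such that $\delta=h^M\delta'$ satisfies
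\[
\ell+\delta\equiv w^q-t\,(h^{M'}T)^q\pmod\fj .
\]
The row $(f',v_0')=v\eta'(\delta')$ is congruent to $v$ modulo $hT$, and equals $v(\delta)$ over $A_h$. Thus $hT$ is a unit in $A/(f')$, and $A/(f')=A_h/(\fj,\ell+\delta)$. In this ring $v_0'=t=(w/(h^{M'}T))^q$, as required.

For the last assertion, suppose that $F\oplus A$ is free, and choose a basis compatible at $T=0$ with a basis of $F/TF$. The corresponding row is completable, so $F$ is free. The general case follows by descending induction on the rank.
\end{proof}

\section{The exact obstruction}

For the moment let $I\subset A$ be any ideal, $P$ a projective $A$-module of rank $n$, and $\varphi:P\sur I/I^2T$ a surjection. An \emph{approximate lift} is a linear map $f:P\to I$ inducing $\varphi$. The ideal $I/f(P)$ of $A/f(P)$ is then idempotent, so there is $e\in I^2T$ with $I=f(P)+eA$ and $e(1-e)\in f(P)$. Put $I_f=f(P)+(1-e)A$ and $Z_f=V(I_f)$. Then
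\[
V(f)=V(I)\sqcup Z_f,\qquad Z_f\cap V(T)=\emptyset,
\]
and $f(P)=I$ if and only if $Z_f$ is empty.

We say that $f$ \emph{avoids} an ideal $\fa\subset R$ if $Z_f\cap V(\fa A)=\emptyset$. In that case we put $o_\fa(f)=\kappa_\fa(f,Z_f)\in G(\fa)$.

\begin{lemma}\label{vary}
Let $f$ be an approximate lift avoiding $\fa$. In each of the following cases, $g$ is an approximate lift avoiding $\fa$.
\begin{enumerate}
\item $g\equiv f\pmod{\fa I^2T}$. Here $o_\fa(g)=o_\fa(f)$.
\item $g=f\sigma$, where $\sigma\in\operatorname{End}(P)$ is invertible modulo $\fa$ and $\sigma\equiv1\pmod{IT}$. Here $o_\fa(g)-o_\fa(f)=\lambda_{-1}(P_\sigma)-\lambda_{-1}(P_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $g\equiv f\pmod{I^2T}$, and $f$ and $g$ have the same zeros on $V(\fa A)$. In case (1) put $\sigma=1$. The pair $(g,f)$ is a linear form on $P_\sigma$. Its zero set is the disjoint union of the preimage $W$ of $V(I)$, of $Z_g$ in the first copy, and of $Z_f$ in the second.

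Near $W$ this form is isomorphic to the form $(f,f)$ on $P_1$. In case (2) the isomorphism is $(\sigma,1)$. In case (1) the two forms generate $ID_\fa[T]$ near $W$ and agree modulo its square, so they differ there by an endomorphism congruent to $1$ modulo that ideal. Now apply \eqref{total} to both forms and subtract.
\end{proof}

The next proposition treats a single stratum.

\begin{proposition}\label{stratum}
Let $s\in I^2\cap R$ be such that $P_s$ is free. Let $f$ be an approximate lift avoiding $sR$, with $o_{sR}(f)=0$. Then there is a surjection $P\sur I$ congruent to $f$ modulo $s^2T$.
\end{proposition}

\begin{proof}
By Lemma \ref{vary}(1), we may change $f$ modulo $s^2T$. Fix $\iota,\pi,c$ for $P$ as in Lemma \ref{transport}. We use $\iota$ to write linear forms on $P_s$ as rows.

\smallskip
\emph{Step 1: making one equation a power.}
The row $f(0)$ is unimodular over $R_s$. Apply Lemma \ref{GP} with $w=s^{c+2}$. The resulting change of the row comes, through $\pi$, from a change of $f$ modulo $s^2T$. We have $A/I_f=A_s/(f)$. Multiplying the element $h$ of that lemma by a power of $s$, we may therefore assume that $L=I_f$ satisfies the hypotheses of Lemma \ref{roots} with $h\in sR$ and $r=n$. We use the notation of Lemma \ref{roots}, with $q=(n-1)!$.

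Take $\delta$ and $w$ as in part (2) of that lemma, with $\delta$ divisible by so high a power of $h$ that $f^\delta$ is the row of a form $f'\equiv f\pmod{h^2T}$ on $P$. This is possible because $\epsilon$ and $e$ do not depend on $\delta$. The set $Y=Z_{f'}$ misses $V(h)$, so $Y=V(\fj,w)\subset\Spec A_{he}$. Over $A_{he}$ the ideal $\fj$ is generated by $g_2,\dots,g_n$. Hence $x=(w,g_2,\dots,g_n)$ has zero set $Y$ there, and
\[
f'=(w^q,g_2,\dots,g_n)\,\alpha\qquad\text{for some }\alpha\in\GL_n(A_{he}).
\]
Put $\fa=s^{c+2}R$. By Lemma \ref{H}(3), $o_\fa(f')=0$. By \eqref{mult}, $q\kappa_\fa(x,Y)=0$, and therefore $\kappa_\fa(x,Y)=0$.

\smallskip
\emph{Step 2: regluing.}
The set $Y$ is closed in $\Spec A$, misses $V(\fa T)$, and lies in $\Spec A_{he}$. So there is $z\in\fa TA$ with $Y\subset V(1-z)$ and $\Spec A_z\subset\Spec A_{he}$. The row $x$ is unimodular over $A_{z(1-z)}$. By Theorem \ref{suslin}(3), $f'$ is the first row of a matrix $\beta=\beta_0\alpha$ over this ring, where $[\beta_0]$ is a multiple of $\tau(x)$.

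Cover $\Spec D_\fa[T]$ by inverting $(z,0)$ and $(1-z,1)$. The two rings are
\[
A_z\qquad\text{and}\qquad A_{1-z}\times_{A/\fa A}A,
\]
and the overlap is $A_{z(1-z)}$. Glue two free modules by $\beta$ to obtain a projective $D_\fa[T]$-module $F$ of rank $n$. Up to sign, the Mayer--Vietoris boundary of this cover sends $[\beta]$ to $[F]-n$ and $\tau(x)$ to $\kappa_\fa(x,Y)$, and it kills $[\alpha]$. So $F$ is stably free. Also $F/TF$ is free, as $z\in TA$. By Proposition \ref{rows}, applied to $D_\fa$, the module $F$ is free.

Hence $\beta=\beta_1\beta_2$, with $\beta_1\in\GL_n(A_z)$ and $\beta_2\in\GL_n(A_{1-z})$, where $\beta_2$ is congruent modulo $\fa$ to some $\beta_3\in\GL_n(A)$. Replace $\beta_2$ by $\beta_3^{-1}\beta_2$ and then by $\beta_2(0)^{-1}\beta_2$, adjusting $\beta_1$ each time. We now have $\beta_2\equiv1\pmod{\fa T}$. Lemma \ref{transport} gives an automorphism $\beta_2^P\equiv1\pmod{s^2T}$ of $P_{1-z}$.

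Over $A_{1-z}$ take the form $f'\circ(\beta_2^P)^{-1}$, whose image is $I_{1-z}$. Over $A_z$ take the first row of $\beta_1$, whose image is $A_z=I_z$. They agree on the overlap, and patch to the required surjection.
\end{proof}

The following lemma lets us correct a lift before passing to the next stratum.

\begin{lemma}\label{rank}
Let $\fa\subset\fb$, with $\dim R/\fa\le d-1$. Every $y\in H(\fa,\fb)$ of weight $n$ is $\partial\sigma$ for some $\sigma\in\GL_n(A/\fa A)$ with $\sigma\equiv1\pmod{\fb T}$.
\end{lemma}

\begin{proof}
Write $y=\partial\sigma$ with $\sigma\in\GL_m(A/\fa A)$, $\sigma\equiv1\pmod{\fb T}$, and $m\ge n$ minimal. Suppose that $m>n$. Let $v$ be the first row of $\sigma$. Apply Proposition \ref{rows} to the ring $(R/\fa)\times_{R/\fb}(R/\fa)$ and the row $(v,e_1)$, to obtain a completion $(\beta_1,\beta_2)$. If $m>d$, we take this completion to be elementary, by Theorem \ref{suslin}(1).

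Put $\beta_3=\beta_2^{-1}\beta_1$ and $\beta=\beta_3(0)^{-1}\beta_3$. Then $\beta\equiv1\pmod{\fb T}$, and $\beta$ has first row $v$. Its class is an integral combination of torsions of rows of length $m$, so $\partial\beta\in H(\fa,\fb)$ has weight $m$. The matrix $\sigma\beta^{-1}$ has first row $e_1$. If $\sigma'\in\GL_{m-1}$ is its lower right block, then $y=\partial\sigma'+\partial\beta$.

If $m>d$, then $\partial\beta=0$. If $m\le d$, apply $\gamma^m$. Lemma \ref{H} gives $(m-1)!\,\partial\beta=0$, so again $\partial\beta=0$. This contradicts the minimality of $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
At every prime containing $I$, the ideal $I$ needs $n$ generators. So any two forms on bundles of rank $n$ which generate $I$ near $V(I)$ are isomorphic near $V(I)$. Thus $\chi(I)=\kappa(f,V(I))$ depends only on $I$. By \eqref{total}, $o(\varphi)=o_R(f)\in NK_0(R)$ for every approximate lift $f$, and (2) implies (3). Clearly (1) implies (2). Assume (3).

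The ideal $J=I\cap R$ has height at least $n-1$, so $\dim R/J\le n-2$. We choose $s_1,s_2,\ldots\in J^2$ and put $\fa_i=(s_1,\dots,s_i)$, with $\fa_0=0$. As long as $J\not\subset\sqrt{\fa_{i-1}}$, take $s_i$ outside all the minimal primes of $\fa_{i-1}$ which do not contain $J$, and such that $P$ is free over $(R/\fa_{i-1})_{s_i}[T]$. This can be done because projective modules of constant rank over $B[T]$ are free when $B$ is Artinian. The process stops at some $l\ge1$ with $\sqrt{\fa_l}=\sqrt J$. Note that $\dim R/\fa_1\le d-1$.

We prove the following by descending induction on $i$, for $1\le i\le l$:
\begin{equation}\tag{$*_i$}
\text{there is an approximate lift $f$ avoiding $\fa_i$ with $o_{\fa_i}(f)=0$.}
\end{equation}
The theorem follows from $(*_1)$ and Proposition \ref{stratum}.

For $i=l$, take any approximate lift $f$, with $e\in I^2T$ as at the start of this section. Since $\dim A/JA\le n-1$, Lemma \ref{EE} lets us add a multiple of $e$ to $f$ so that $f$ avoids $J$. The class $o_{\fa_l}(f)$ maps to $o(\varphi)=0$ in $G(R)$, so it is zero by Lemma \ref{H}(3).

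Now assume $(*_i)$ with $i\ge2$. Write $\fa=\fa_{i-1}$ and $s=s_i$. Proposition \ref{stratum} applies over $R/\fa$. Lifting its conclusion to $R$, we obtain an approximate lift $g\equiv f\pmod{s^2T}$ which avoids $\fa$. By Lemma \ref{vary}(1), $o_{\fa_i}(g)=0$. Let $\fb=\fa+s^MR$ with $M$ large. By Lemma \ref{H}(3), $o_\fb(g)=0$. Hence
\[
y=o_\fa(g)\in H=H(\fa,\fb).
\]
By Lemmas \ref{H}(1) and \ref{transport}(2), each $[\wedge^jP]$ acts on $H$ as multiplication by its rank. So $y$ has weight $n$ by \eqref{ARR}, and $\gamma^j([P]-n)$ kills $H$ for $j>0$.

Put $x=y/(n-1)!\in H$. By Lemmas \ref{rank} and \ref{transport}(1), there is $\sigma\in\operatorname{End}(P)$, invertible modulo $\fa$ and congruent to $1$ modulo $sT$, with $[P_\sigma]=[P_1]+x$. Using \eqref{total} and Lemma \ref{H}(2), we find
\[
\lambda_{-1}(P_\sigma)-\lambda_{-1}(P_1)=(-1)^n\sum_{j=0}^{n-1}\gamma^j([P]-n)\,\gamma^{n-j}(x)=(-1)^n\gamma^n(x)=-y .
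\]
By Lemma \ref{vary}(2), $g\sigma$ avoids $\fa$ and $o_\fa(g\sigma)=0$. This is $(*_{i-1})$.
\end{proof}

\section{Application I: Unimodular elements and the obstruction group}

The first corollary contains \cite[Theorem 4.3]{BD} when the characteristic is zero or greater than $d$.

\begin{corollary}\label{local}
In Theorem \ref{A}, suppose that $P$ is extended from $R$, and that $NK_0(R_\fm)=0$ for every maximal ideal $\fm\supset I\cap R$. Then $\varphi$ lifts.
\end{corollary}

\begin{proof}
If $\fm\not\supset I\cap R$, the image of $o(\varphi)$ in $NK_0(R_\fm)$ is the extended class $\lambda_{-1}(P_\fm)$, so it is zero. Thus $o(\varphi)$ vanishes at every $\fm$. The map $NK_0(R)\to\prod_\fm NK_0(R_\fm)$ is injective by Quillen patching (see \cite{We}).
\end{proof}

Taking $I=A$ in Theorem \ref{A} gives a splitting criterion. It may be compared with the sufficient condition of \cite[Theorem 4.13]{BD}, where $n=d$.

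\begin{corollary}\label{split}
Let $P$ be a projective $R[T]$-module of rank $n$. A surjection $P/TP\sur R$ lifts to a surjection $P\sur R[T]$ if and only if $\lambda_{-1}(P)=0$. In particular, $P$ has a unimodular element if and only if $P/TP$ has one and $\lambda_{-1}(P)=0$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{B}]
The group $NK_0(R)$ is a $\Q$-vector space. It is a graded ideal of $K_0(A)\otimes\Q$, which is graded by weights $0,\dots,d+1$. By \eqref{ARR}, $y=o(\varphi)$ satisfies $\psi^2y=\theta^2(P)y$. If $y\ne0$, its lowest nonzero component $y_j$ therefore satisfies $2^jy_j=2^ny_j$, so $j=n$. The first assertion now follows from Theorem \ref{A}.

Let $0\ne x\in NK_0^{(n)}(R)$. Then $x^2=0$, since $2n>d+1$. So \eqref{gamma} holds on $\Q x$ for every $m$. Write $x=[P]-m$, where $P/TP$ is free of rank $m$ and $m\ge n$ is minimal. If $m>n$, then $\lambda_{-1}(P)=\pm\gamma^m(x)=0$. Corollary \ref{split}, with $(m,\max(m,d))$ in place of $(n,d)$, then lifts a coordinate function of $P/TP$ to a surjection $P\sur A$, whose kernel contradicts minimality. Hence $m=n$, and $\lambda_{-1}(P)=-(n-1)!\,x$.

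By Lemma \ref{EE} with $e=T$, there is a surjection $P\sur I$ with $I+TA=A$ and $I$ of height at least $n$. As $\lambda_{-1}(P)\ne0$, the ideal $I$ is proper, of height $n$, and $\dim A/I\le n-2$. We have $x=\gamma^n(x')$ with $x'=(-1)^{n-1}x/(n-1)!$. By Serre's splitting theorem, $\gamma^n$ kills the classes of rank zero in $K_0(A/I)$. So $P/IP$ is stably free, and it is free by Bass' cancellation theorem. Since $I/I^2T\cong I/I^2\oplus R$, with comaximal annihilators, we obtain a surjection $\varphi:A^n\sur I/I^2T$. For it,
\[
o(\varphi)=-\chi(I)=-\lambda_{-1}(P)=(n-1)!\,x .
\]
This proves the second assertion. The third follows from the isomorphism
\[
NK_0^{(n)}(R)\cong H^{n-1}_{\cdh}(R,\Omega^{n-1})\otimes_\Q T\Q[T],
\]
proved in \cite{CHWW} for all commutative $\Q$-algebras and all $n\ge2$. (As there, the cohomology of a general $R$ is the direct limit over its finitely generated subalgebras.)
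\end{proof}

\section{Application II: Affine algebras in characteristic zero}

Let $R$ be an affine algebra of dimension at most $d$ over a field $k$ of characteristic zero. Put $H^{p,q}=H^q_{\cdh}(R,\Omega^p_{/k})$. This is the module of sections of the $q$-th cohomology sheaf of the $p$-th Du Bois complex of $\Spec R$ \cite[\S7.2]{HJ}. The vanishing theorem for these complexes (\cite{GNPP}, \cite[Theorem 7.29]{PS}) states that
\begin{equation}\label{van}
H^{p,q}=0\qquad\text{for }p+q>d .
\end{equation}
It passes from $\C$ to any $k$ by flat base change.

On smooth schemes, the cdh and Zariski cohomology of differential forms agree \cite{CHW}. We may therefore compute with a smooth cdh hypercover, which gives two facts.

\begin{enumerate}
\item[(i)] The sheaf $\Omega^q$ has a filtration with quotients $\Omega^{q-p}_k\otimes_k\Omega^p_{/k}$. So $H^q_{\cdh}(R,\Omega^q)=0$ if $\Omega^{q-p}_k\otimes_kH^{p,q}=0$ for all $p\le q$.
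\item[(ii)] If $R=R_0\otimes_{k_0}k$, then $\Omega^j_{k/k_0}\otimes_{k_0}H^q_{\cdh}(R_0,\Omega^p)$ is a direct summand of $H^q_{\cdh}(R,\Omega^{p+j})$. To see this, take the hypercover over $k_0$ and split the surjection $\Omega^1_k\to\Omega^1_{k/k_0}$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{C}]
By Theorem \ref{B}, we must decide when $H^{n-1}_{\cdh}(R,\Omega^{n-1})$ vanishes.

(1) Suppose that $\operatorname{trdeg}_\Q k\le2n-d-3$. If $\Omega_k^{n-1-p}\ne0$, then $n-1-p\le2n-d-3$, that is, $p+(n-1)>d$. So the group vanishes by (i) and \eqref{van}.

Suppose instead that $\operatorname{trdeg}_\Q k\ge2n-d-2$, and put $p=d-n+1$. Then $\Omega_k^{n-1-p}\ne0$. By (ii), it suffices to find $R_0$ of dimension $d$ over $\Q$ with $H^{n-1}_{\cdh}(R_0,\Omega^p)\ne0$.

Let $C$ be a smooth plane quartic over $\Q$. Put $Y=C^{d-1}$, $L=\omega_Y$ and $R_0=\bigoplus_{i\ge0}H^0(Y,L^i)$. The total space $X$ of $L^{-1}$ maps properly to $\Spec R_0$, contracting the zero section $Y$ to the vertex. So we have an exact sequence
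\[
H^{n-1}_{\cdh}(R_0,\Omega^p)\to H^{n-1}(X,\Omega^p_X)\to H^{n-1}(Y,\Omega^p_Y).
\]
The middle term is graded by the scaling action, and its part of degree one maps to zero. The degree one part of the direct image of $\Omega^p_X$ on $Y$ has subsheaf $\Omega^p_Y\otimes L$ and quotient $\Omega^{p-1}_Y\otimes L$. We have $H^n(Y,\Omega_Y^p\otimes L)=0$ by Nakano vanishing. So the degree one part of the middle term maps onto $H^{n-1}(Y,\Omega^{p-1}_Y\otimes L)$. By the K\"unneth formula, this group contains
\[
H^1(C,\omega_C)^{\otimes(n-1)}\otimes H^0(C,\omega_C^2)^{\otimes(d-n)}\ne0 .
\]

(2) Suppose that $H^{0,d-1}\ne0$. Descend $R$ to a finitely generated field $k_0$, and apply (ii) with $p=0$ and $j=d-1$. This gives $H^{d-1}_{\cdh}(R,\Omega^{d-1})\ne0$.

Conversely, suppose that $H^{0,d-1}=0$. The analytic Du Bois complex resolves the constant sheaf $\C$ \cite[\S7.3]{PS}. In the spectral sequence of its Hodge filtration, $E_1^{p,q}$ is the analytic sheaf of $H^{p,q}$. The only differential into position $(1,d-1)$ starts at $(0,d-1)$, and all differentials out of it vanish by \eqref{van}. Hence $H^{1,d-1}=0$. Together with \eqref{van}, this gives $H^{p,d-1}=0$ for all $p$, and (i) applies. Finally, for Du Bois singularities $H^{0,q}=0$ for all $q>0$ by definition.
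\end{proof}

\begin{remark}
In each affirmative case of Theorem \ref{C}, Theorem \ref{B} with $I=R[T]$ shows that a projective $R[T]$-module $P$ of rank $n$ has a unimodular element as soon as $P/TP$ has one.
\end{remark}

\begin{remark}
In characteristic zero we also recover the theorem of \cite{Je}. There the normalization is smooth and the conductor loci have dimension at most $n-2$. The group $H^q_{\cdh}(B,\Omega^p)$ of an affine algebra $B$ vanishes for $q\ge\max(1,\dim B)$ \cite[\S2]{CHWW}. So the Mayer--Vietoris sequence of the conductor square gives $H^{n-1}_{\cdh}(R,\Omega^{n-1})=0$.
\end{remark}

\section{Two examples}

\begin{example}\label{nonext}
The module $P$ cannot be arbitrary in Corollary \ref{local}. The same example shows that \cite[Theorem 4.5]{BD} needs a hypothesis on $P$, such as being extended.

Let $R=\C[x,y,z,w]/(x^5+y^5+z^5+w^5)$, the cone over a quintic surface $Y$. Since $H^2(Y,\mathcal O(1))\ne0$, the blow-up sequence gives $H^2_{\cdh}(R,\mathcal O)\neq0$. The proofs of Theorems \ref{C}(2) and \ref{B} then provide a projective module $P$ of rank $3$ with $P/TP$ free and $\lambda_{-1}(P)\ne0$.

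Let $I=(x-1,y,z)R[T]$. Then $I\cap R$ lies only in smooth maximal ideals. The module $P/IP$ has a basis agreeing at $T=0$ with a basis of $P/TP$, so $P/ITP$ is free. Hence there is a surjection $\varphi:P\sur I/I^2T$. It does not lift, because $\chi(I)=0$ and so $o(\varphi)=\lambda_{-1}(P)\ne0$.
\end{example}

\begin{theorem}\label{char2}
Let $n\ge3$, $k=\overline{\mathbb F}_2(t_1,\dots,t_n)$ and
\[
R=k[a,c_1,\dots,c_n]/\bigl(a^2+\textstyle\sum t_ic_i^2\bigr),\qquad I=(c_1,\dots,c_n)R[T].
\]
Then $R$ is a normal domain of dimension $n$ with $NK_0(R)=0$, and $I$ has height $n$. The generators $(1+aT)c_1,c_2,\dots,c_n$ of $I/I^2T$ do not lift to generators of $I$.
\end{theorem}

\begin{proof}
The derivations $\partial/\partial t_i$ show that $R$ is regular away from the origin. So this graded hypersurface is a normal domain. Put $A=R[T]$ and $\nu=1+aT$. Then $A/I=k[a,T]/(a^2)$, and $\nu^2\equiv1\pmod{IT}$. So $I$ has height $n$ and the given elements generate $I/I^2T$.

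\smallskip
\emph{Step 1: a form of Kn\"orrer periodicity.}
Let $K=k(\sqrt{t_1},\dots,\sqrt{t_n})$, $\phi=a+\sum\sqrt{t_i}\,c_i$ and $\Lambda=K[\phi]/(\phi^2)$. Then $R_K=R\otimes_kK$ is the polynomial ring $\Lambda[c]$. Let $\Phi$ send a $\Lambda$-module $M$ to $R_K\otimes_\Lambda M$, regarded as an $R$-module. This functor is exact and preserves projectives. We claim that it induces an equivalence of singularity categories up to direct summands, both before and after adjoining $T$.

The singularity category of $\Lambda$ is generated by $K$. The module $S=\Phi(K)=K[c]$ has the complete resolution $\cdots\xrightarrow{\phi}R_K\xrightarrow{\phi}R_K\xrightarrow{\phi}\cdots$. Put $\xi_i=\sqrt{t_i}\otimes1+1\otimes\sqrt{t_i}$. The module $\Hom_R(R_K,S)=\Hom_k(K,K)[c]$ is free of rank one over
\[
(K\otimes_kK)[c]=K[c,\xi]/(\xi_1^2,\dots,\xi_n^2),
\]
and $\phi$ acts on it by $\sum c_i\xi_i$. This is the Koszul differential of $c$ on $K[c]$. So each stable group $\operatorname{Ext}^j_R(S,S)$ has dimension one over $K$. The same holds for the stable group $\operatorname{Ext}^j_\Lambda(K,K)$, whose nonzero elements are isomorphisms in the singularity category. Hence $\Phi$ is fully faithful.

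Up to summands, a singularity category is generated by the modules supported on the singular locus \cite{Or}, in our case by $k$. This is a summand of $S/(c)S$, which is built from $S$ by a Koszul complex. The same argument applies after tensoring with $k[T]$, and the claim follows.

The localization theorem \cite{Sc} and the homotopy invariance of $G$-theory now show that $\Phi:NK_i(\Lambda)\to NK_i(R)$ is an isomorphism for all $i$. Thus $NK_0(R)=0$ and $NK_1(R)\cong1+\phi TK[T]$, a group killed by $2$. Each element of $NK_1(R)$ is the class of a multiplication operator on the free $A$-module $R_K[T]$. Such an operator is self-adjoint for the perfect pairing given by a nonzero $k$-linear form on $K$. So transposition acts trivially on $NK_1(R)$.

\smallskip
\emph{Step 2: $\tau(\nu,c)\ne0$.}
Use the squarefree monomials in the $\sqrt{t_i}$ to identify $R_K$, as an $R$-module, with the exterior algebra of $R^n$. Then $\phi=a+\partial_++\partial_-$, where $\partial_+$ is exterior multiplication by $(c_i)$ and $\partial_-$ is contraction with $(t_ic_i)$. The identity $\nu\cdot\nu+\sum c_i\cdot T^2t_ic_i=1$ gives a contraction of the Koszul complex of $(\nu,c)$. Hence, up to sign, $\tau(\nu,c)$ is the class of $\nu+\partial_++T^2\partial_-$.

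Over $A_T$, conjugation by the operator which is $T^j$ on $\wedge^j$ turns this into $\nu+T\partial_++T\partial_-=1+T\phi$. Since $K_1(A)\to K_1(A_T)$ is injective, we get $\tau(\nu,c)=\Phi(1+T\phi)\ne0$.

\smallskip
\emph{Step 3.}
Suppose that a row $g$ generates $I$ and lifts the given generators. Then $g=cM$ with $M\equiv\operatorname{diag}(\nu,1,\dots,1)\pmod{IT}$. The Koszul complexes of $g$ and $c$ both resolve $A/I$, so $\mu=\wedge^\bullet M$ is a homotopy equivalence between them. Its torsion $\delta$ lies in $NK_1(R)$, since $M(0)=1$.

By self-duality of Koszul complexes, the transpose of $\mu$ is a homotopy equivalence $\mu'$ in the opposite direction. Its torsion is $\pm\delta^t$, and in degree zero it is multiplication by $\det M$. So $\mu\mu'$ induces $\nu$ on $A/I$, and is therefore homotopic to multiplication by $\nu$. The cone of the latter is the Koszul complex of $(\nu,c)$. By Step 1, $\tau(\nu,c)=\pm\delta\pm\delta^t=0$, contradicting Step 2.
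\end{proof}

\end{document}
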